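\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\hypersetup{colorlinks=true}

\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\col}{\mathbf{a}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left(#1\right)}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Remark}

\begin{document}

\title{A Short Proof that Sequential Importance Sampling\\ Can Undercount Binary Contingency Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential importance sampling (SIS) is a standard way to estimate how many $0/1$ matrices have given row and column sums. Bez\'akov\'a, Sinclair, \v{S}tefankovi\v{c} and Vigoda found inputs on which SIS falls short of the true count by an exponential factor unless it is run for exponentially many trials, in whatever order it fills the columns or the rows. We give a short proof of their theorem. We bound the expected square root of the importance weight one column at a time, using a single algebraic identity. The proof needs no formula for the number of tables, no Chernoff bound and no limiting argument, and its constants are explicit. A brief supplement shows that one hypothesis of the theorem can be dropped.
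\end{abstract}

\section{Introduction}

Sequential importance sampling (SIS) estimates the size of a set of combinatorial objects by building random members of the set piece by piece and recording how likely each one was. A prominent application, due to Chen, Diaconis, Holmes and Liu~\cite{CDHL}, is to binary contingency tables. Here the input consists of row sums $\mathbf{r}$ and column sums $\mathbf{c}$, and the task is to estimate the size of the set $\Omega=\Omega_{\mathbf{r},\mathbf{c}}$ of $0/1$ matrices with those sums.

The method often does very well in practice, and Blanchet~\cite{Blanchet} proved that a version of it is efficient for sufficiently sparse tables. In the worst case, however, it needs exponential time, as Bez\'akov\'a, Sinclair, \v{S}tefankovi\v{c} and Vigoda~\cite{BSSV} showed. By contrast, the Markov chain algorithms of~\cite{JSV,BBV} run in polynomial time on every input. The purpose of this note is to give a simpler proof of the negative result.

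We first recall the algorithm of~\cite{CDHL}. One trial fills the columns of a table $\T$ in some fixed order. Suppose that $L$ columns are unfilled, counting the current one, and that row $j$ still needs $r'_j$ ones. The current column is forced to have a $0$ in each row with $r'_j=0$ and a $1$ in each row with $r'_j=L$. Among the $0/1$ vectors $\col$ that respect these entries and have the required sum, SIS picks one with probability proportional to
\begin{equation}
\label{eq:sis}
\prod_{j:\,0<r'_j<L}\left(\frac{r'_j}{L-r'_j}\right)^{a_j}.
\end{equation}
Let $\mu(\T)$ be the probability that a trial produces $\T$; it is positive for every $\T\in\Omega$. After $t$ independent trials $\T^{(1)},\dots,\T^{(t)}$, the algorithm reports the unbiased estimate
\[
X_t=\frac1t\sum_{\ell=1}^t\frac{1}{\mu(\T^{(\ell)})}
\]
of $|\Omega|$. Row-by-row SIS is the same procedure applied to the transposed input.

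\begin{note}
\label{note:stuck}
On a general input a trial can get stuck, with no admissible vector for the current column. A refined procedure in~\cite{CDHL} avoids this by allowing only those vectors that lead to a complete table. We check at the start of Section~\ref{sec:main} that the two procedures coincide on the inputs considered here.
\end{note}

The following is the main theorem of~\cite{BSSV}, where it is stated with $3s_1^m$ on the right-hand side.

\begin{theorem}
\label{thm:main}
Fix $\beta>0$ and $\gamma\in(0,1)$ with $\beta\neq\gamma$. Let $\mathbf{r}=(1,\dots,1,\lfloor\beta m\rfloor)$ have $m+1$ entries, and let $\mathbf{c}=(1,\dots,1,\lfloor\gamma m\rfloor)$ have the same total. There are constants $s_1\in(0,1)$ and $s_2>1$, depending only on $\beta$ and $\gamma$, with the following property. If $m$ is large enough, and SIS works column-by-column or row-by-row in any fixed order, then for all $t\le s_2^m$,
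\[
\Prob{X_t\ge\frac{|\Omega|}{s_2^m}}\le s_1^m .
\]
\end{theorem}

We keep the central observation of~\cite{BSSV}: in linearly many columns, SIS puts a $1$ in the last row with the wrong probability. The proof in~\cite{BSSV}, the only earlier one that we know, obtains the correct probability from an exact count of the tables. It then uses stochastic domination and Chernoff bounds to find a set that contains almost all tables but is almost never sampled. This requires errors of a common sign. The argument therefore splits according to the sign of $\beta-\gamma$ and the position of the large column, relies on a separate analysis of inputs with no large column, and chooses its constants by limits and continuity.

We instead estimate the expected square root of the importance weight. Every column in which SIS errs shrinks this quantity by a constant factor, \emph{whatever the sign of the error}, so no bad set is needed and all column orders are handled together. The correct probability follows from symmetry, and the error of SIS is read off from one identity, equation~\eqref{eq:key} below.

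The square-root device is classical. Kakutani~\cite{Kakutani} used it to decide when product measures are singular, and Kabanov, Liptser and Shiryaev~\cite{KLS} extended his criterion to dependent sequences. Bounding a fractional power of a sum term by term is the usual fractional moment method; see, for example, Kahane and Peyri\`ere~\cite{KP}. For importance sampling in general, Chatterjee and Diaconis~\cite{CD} relate the necessary sample size to the Kullback--Leibler divergence, and Sanz-Alonso~\cite{SA} gives necessary conditions in terms of other divergences, including the Hellinger distance. We claim no novelty for the two general lemmas below, only for the way they combine with~\eqref{eq:key}. No outside result is used in the proof.

Two limitations should be kept in mind. Our constants are not optimized and say nothing about tables of practical size. Also, the theorem concerns the particular rule~\eqref{eq:sis}; Harrison and Miller~\cite{HM} report a different rule that is exactly uniform on these inputs.

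Section~\ref{sec:prelim} contains the two lemmas, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:equal}, which is not needed for that proof, shows that the hypothesis $\beta\ne\gamma$ can be removed.

\section{Preliminaries}
\label{sec:prelim}

In this section we consider any input on which SIS never gets stuck. Let $\pi$ be the uniform distribution on $\Omega$. For a table $\T$ drawn from $\mu$, define
\[
W=\frac{\pi(\T)}{\mu(\T)},\qquad
\rho=\E\sqrt{W}=\sum_{\T\in\Omega}\sqrt{\pi(\T)\mu(\T)} .
\]
The first lemma says that SIS underestimates $|\Omega|$ when $\rho$ is small.

\begin{lemma}
\label{lem:root}
For all $t\ge1$ and $\eps>0$, we have $\Prob{X_t\ge\eps|\Omega|}\le\rho\sqrt{t/\eps}$.
\end{lemma}

\begin{proof}
Let $W_\ell$ be the value of $W$ in trial $\ell$, so that $\sum_\ell W_\ell=tX_t/|\Omega|$. If $X_t\ge\eps|\Omega|$, then
\[
\sum_\ell\sqrt{W_\ell}\ \ge\ \Big(\sum_\ell W_\ell\Big)^{1/2}\ \ge\ \sqrt{\eps t}.
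\]
The left-hand side has mean $t\rho$, and Markov's inequality gives the claim.
\end{proof}

The second lemma says that $\rho$ is small when SIS errs in many columns. Number the columns in the order in which they are filled. Write $\T_i$ for column $i$ of $\T$, and call the list $\T_{<i}$ of earlier columns a \emph{prefix} of length $i-1$. For such a prefix $\A$, let $\pi(\col\mid\A)$ and $\mu(\col\mid\A)$ be the conditional probabilities that $\T_i=\col$ given $\T_{<i}=\A$.

\begin{lemma}
\label{lem:product}
Let $I$ be a set of columns and let $\eta>0$. Suppose that for every $i\in I$ and every prefix $\A$ of length $i-1$, some vector $\col$ satisfies $|\pi(\col\mid\A)-\mu(\col\mid\A)|\ge\eta$. Then $\rho\le\exp(-\eta^2|I|/8)$.
\end{lemma}

\begin{proof}
We have $\sqrt W=\prod_i Y_i$, where $Y_i=\sqrt{\pi(\T_i\mid\T_{<i})/\mu(\T_i\mid\T_{<i})}$. Moreover,
\begin{align*}
\E(Y_i\mid\T_{<i}=\A)
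&=\sum_{\col}\sqrt{\pi(\col\mid\A)\,\mu(\col\mid\A)}\\
&=1-\frac12\sum_{\col}\left(\sqrt{\pi(\col\mid\A)}-\sqrt{\mu(\col\mid\A)}\right)^2 .
\end{align*}
This is always at most $1$. For $i\in I$ it is at most $1-\eta^2/8\le e^{-\eta^2/8}$, because $|\sqrt x-\sqrt y|\ge|x-y|/2$ for $x,y\in[0,1]$. Since $\T_{<i}$ determines $Y_1,\dots,Y_{i-1}$, we can average out the factors $Y_i$ one at a time, starting from the last, and the bound follows.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:main}

We bound $\rho$ for all inputs of the relevant shape, and then substitute the sums from Theorem~\ref{thm:main}.

\subsection{Row sums $(1,\dots,1,d_r)$ and column sums $(1,\dots,1,d_c)$}

Consider $m$ \emph{light} rows of sum $1$ and a \emph{heavy} row of sum $d_r$, together with $n$ light columns of sum $1$ and a heavy column of sum $d_c$. Assume that $1\le d_r\le n$ and $d_c\ge1$. The total number of ones is $N=m+d_r=n+d_c$. At any point in a trial, let
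\begin{align*}
L&=\text{the number of unfilled columns},\\
R&=\text{the number of ones that the heavy row still needs},\\
M&=\text{the number of light rows that still need a one}.
\end{align*}

The forced entries keep every $r'_j$ between $0$ and $L$, and so every partial table that SIS produces can be completed. Indeed, put the $R$ missing ones of the heavy row in any $R$ unfilled columns. The columns then lack $M$ ones in all, and we give one of these to each of the $M$ light rows. Thus SIS never gets stuck, and the refinement in Remark~\ref{note:stuck} changes nothing.

\begin{lemma}
\label{lem:main}
Let $\delta>0$. If $d_r$, $n-d_r$ and $|d_r-d_c|$ are all at least $2\delta N$, and $N\ge2/\delta^4$, then $\rho\le\exp(-\delta^7N/64)$ for every order of the columns.
\end{lemma}

The idea is to compare both distributions with the fraction $R/L$. The uniform distribution puts the $1$ of a light column in the heavy row with almost exactly this probability. In the early columns, SIS misses it by a constant.

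\begin{proof}
Let $I$ consist of the light columns among the first $\lfloor\delta N\rfloor$ columns. The hypotheses give $\delta\le1/2$ and $\delta N\ge16$, so $|I|\ge\delta N-2\ge\delta N/2$. Fix $i\in I$ and a prefix $\A$ of length $i-1$. Initially $R=d_r$ and $L-R=n+1-d_r$, and each filled column changes these numbers by at most $1$. Hence
\begin{equation}
\label{eq:large}
R-1,\quad L-R,\quad |R-d_c|\quad\text{are all at least }\delta N .
\end{equation}
Let $\col$ be the vector whose only $1$ is in the heavy row, and put $p=\pi(\col\mid\A)$ and $q=\mu(\col\mid\A)$.

\medskip\noindent\emph{The true probability.}
By symmetry, under $\pi$ all unfilled light columns have the same conditional probability $p$ of a $1$ in the heavy row. If the heavy column is filled, there are $L$ of them and they share $R$ such ones, so $p=R/L$. Otherwise there are $L-1$ of them and they share $R-1$ or $R$ such ones. Either way,
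\begin{equation}
\label{eq:true}
p\text{ and }\frac RL\text{ both lie in }\left[\frac{R-1}{L-1},\ \frac{R}{L-1}\right].
\end{equation}
By~\eqref{eq:large}, this interval has length $1/(L-1)\le1/(\delta N)\le\delta^3/2$.

\medskip\noindent\emph{The SIS probability.}
Since $0<R<L$, rule~\eqref{eq:sis} gives weight $R/(L-R)$ to the heavy row and weight $1/(L-1)$ to each of $M$ light rows. So $q=R(L-1)/D$, where $D=R(L-1)+M(L-R)$, and therefore
\begin{equation}
\label{eq:key}
q-\frac RL=\frac{R\,(L-R)\,(L-1-M)}{L\,D}.
\end{equation}
The unfilled columns have total sum $R+M$, which equals $L$ or $L-1+d_c$. Thus $L-1-M$ equals $R-1$ or $R-d_c$. By~\eqref{eq:large}, each of the three factors in the numerator of~\eqref{eq:key} has absolute value at least $\delta N$. The denominator is at most $L^2(R+M)\le N^3$. Hence $|q-R/L|\ge\delta^3$.

\medskip
Together these bounds give $|p-q|\ge\delta^3/2$. Now apply Lemma~\ref{lem:product} with $\eta=\delta^3/2$.
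\end{proof}

\subsection{Row sums $(1,\dots,1,\lfloor\beta m\rfloor)$ and column sums $(1,\dots,1,\lfloor\gamma m\rfloor)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d_r=\lfloor\beta m\rfloor$, $d_c=\lfloor\gamma m\rfloor$ and
\[
\delta=\frac{\min\{\beta,\ \gamma,\ 1-\gamma,\ |\beta-\gamma|\}}{3(1+\beta)},
\qquad s_2=e^{\delta^7/128},\qquad s_1=1/s_2 .
\]
Let $m\ge2/\delta^4$. Since $m\le N\le(1+\beta)m$, each of the numbers
\[
d_r,\qquad d_c,\qquad n-d_r=m-d_c,\qquad |d_r-d_c|
\]
is at least $3\delta N-1\ge2\delta N$. So Lemma~\ref{lem:main} applies both to the input and to its transpose. For any order of the columns, or of the rows, it gives $\rho\le s_2^{-2m}$. Lemma~\ref{lem:root} with $\eps=s_2^{-m}$ and $t\le s_2^m$ now yields
\[
\Prob{X_t\ge\frac{|\Omega|}{s_2^m}}\le s_2^{-2m}\cdot s_2^{m}=s_1^m. \qedhere
\]
\end{proof}

\section{The Case $\beta=\gamma$}
\label{sec:equal}

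When $\beta=\gamma$, the factor $R-d_c$ in~\eqref{eq:key} starts at zero, so SIS is at first nearly correct. This case is left out of the theorem in~\cite{BSSV}, although it appears in the experiments there. The agreement does not last, because $R$ soon drops well below $d_c$.

\begin{theorem}
The conclusion of Theorem~\ref{thm:main} also holds when $\beta=\gamma\in(0,1)$.
\end{theorem}

\begin{proof}
The input equals its transpose, so we may assume that SIS works column-by-column. By Lemma~\ref{lem:root}, it suffices to show that $\rho\le e^{-bm}$ for a constant $b>0$ and all large $m$; we then take $s_2=1/s_1=e^{b/2}$.

Let $d=\lfloor\beta m\rfloor$, $\kappa=\min\{\beta,1-\beta\}/2$ and $k=\lfloor\kappa m\rfloor$. While at most $k$ columns are filled, we have $R\ge\kappa m-1$, $L-R\ge\kappa m+1$ and $L\le m+1$. Let $S$ be the number of ones in the heavy row within the first $k$ columns, and call a prefix of length $k$ \emph{slow} if $S\le\kappa^2m/8$. The symmetry argument for~\eqref{eq:true} shows that, under $\pi$, each light column among the first $k$ contributes to $S$ with conditional probability at least $(R-1)/(L-1)\ge\kappa/2$. Hence $\E_\pi(2^{-S})\le(1-\kappa/4)^{k-1}$, and Markov's inequality gives
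\[
\pi(\text{slow})\le2^{\kappa^2m/8}(1-\kappa/4)^{k-1}\le2e^{-\kappa^2m/8}.
\]

For a prefix $\A$ of length $k$, let $\rho(\A)\le1$ be the value of $\rho$ for the input that remains after deleting the filled columns and the completed rows. Then
\[
\rho=\sum_{\A}\sqrt{\pi(\A)\mu(\A)}\;\rho(\A).
\]
If $\A$ is not slow, the remaining input has a heavy row of sum $R=d-S$, a heavy column of sum $d'\in\{d,1\}$, and $L-1$ light columns. (If the original heavy column is filled, any remaining column takes its role.) For large $m$, the numbers $R$, $L-1-R$ and $|R-d'|$ are all at least $\kappa^2m/8$, and the number of remaining ones lies between $\kappa m/2$ and $2m$. Lemma~\ref{lem:main} with $\delta=\kappa^2/32$ therefore gives $\rho(\A)\le e^{-\delta^7\kappa m/128}$. Applying the Cauchy--Schwarz inequality to the slow prefixes and to the others separately, we obtain
\[
\rho\le\sqrt{\pi(\text{slow})}+e^{-\delta^7\kappa m/128},
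\]
which is exponentially small in $m$.
\end{proof}

\end{document}
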